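\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\m{{\mathfrak m}}

\begin{document}
\title[The embedded Kaplansky theorem]{On the embedded Kaplansky theorem:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A18, 12J20, 14E15}

\begin{abstract}
Consider a zero dimensional valuation $\nu$, with value group $\Phi$, dominating a complete noetherian local domain $R$ which contains its algebraically closed residue field $k$. A theorem of Teissier asserts that $\nu$ is induced by an embedding of $R$ in the Hahn ring $k[[t^{\Phi_{\geq 0}}]]$ whenever $\nu$ has a finitely generated semigroup or has rank one. We give short proofs, valid in every rank, when the semigroup is finitely generated, when $k$ has characteristic zero, and when $k$ has characteristic $p$ and $\Phi=p\Phi$. In the remaining case we obtain an embedding with exponents in $\Phi[1/p]$, and we show that the original assertion is false: it fails for every dense subgroup $\Phi\neq p\Phi$ of $\R$ of finite rational rank, for instance $\Z+\Z\sqrt2$.
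\end{abstract}
\maketitle

\section{Introduction}

Hahn \cite{H} constructed fields of series with exponents in an arbitrary ordered abelian group. Krull \cite{Kr} showed that they are \emph{maximal}: every proper valued extension enlarges the value group or the residue field. Kaplansky \cite{Ka} found conditions, his hypothesis A, under which an equicharacteristic valued field embeds in the Hahn field built on its own value group and residue field. For an algebraically closed residue field, the only condition is that in characteristic $p>0$ the value group be $p$-divisible. Another proof, for divisible groups, is due to Poonen \cite{P}, and an effective version for complete regular local rings to San Saturnino \cite{S}.

For valuations on noetherian rings one may hope to dispense with divisibility. The ring of an algebroid branch embeds in its normalization $k[[t]]$ in every characteristic, although $\Z$ is not $p$-divisible. To state the general question, let $(R,\m)$ be a complete equicharacteristic noetherian local domain with algebraically closed residue field $k$, and fix a field of representatives $k\subset R$. Let $\nu$ be a \emph{rational} valuation of $R$: its valuation ring dominates $R$ and has residue field $k$. As $k$ is algebraically closed, these are the zero dimensional valuations centered at $\m$. Write $\Phi$ for the value group and $\Gamma=\nu(R\setminus\{0\})$ for the semigroup. The main result of Teissier's paper \cite[Proposition 4.5 and Theorem 7.1]{Te2} states that if $\Gamma$ is finitely generated or $\nu$ has rank one, then
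\begin{equation}\tag{E}
\text{$\nu$ is induced by a $k$-algebra embedding }R\subset k[[t^{\Phi_{\geq0}}]].
\end{equation}
The argument given there uses the valuative Cohen theorem, toric resolution, the approximation of $\nu$ by Abhyankar semivaluations, and a passage to the limit along a projective system of fans.

This statement cannot be proved in full, because \emph{its rank one part is false in positive characteristic}. Let $p$ be the characteristic exponent of $k$, so that $p=1$ in characteristic zero. We prove the following.
\begin{itemize}
\item In any rank, (E) holds if $\Gamma$ is finitely generated or $\Phi=p\Phi$. It always holds with $\Phi[1/p]$ in place of $\Phi$ (Theorem \ref{main}).
\item For every dense subgroup $\Phi\neq p\Phi$ of $\R$ of finite rational rank, (E) fails for some $(R,\nu)$ with value group $\Phi$ (Theorem \ref{counter}).
\end{itemize}
A group of rank one is either cyclic, in which case $\Gamma$ is finitely generated, or dense in $\R$. Moreover $\Phi$ always has finite rational rank, by Abhyankar's inequality. So we prove the rank one statement for exactly those value groups for which it is true.

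None of the four tools listed above is assumed. When $\Gamma$ is finitely generated we adjoin finitely many Laurent monomials to $R$, and find that the completion of the resulting local ring is already a ring of Hahn series. This ring need not be regular, which is why we can avoid the local uniformization of Abhyankar valuations (see \cite{K-K}, \cite[\S7]{Te1}). With exponents in $\Phi[1/p]$ the result is a case of Kaplansky's theorem. Since that theorem contains the whole difficulty, we prove it. We keep Kaplansky's plan of adjoining one element at a time, and replace his study of polynomials along pseudo-convergent sequences by one extremal argument, which considers the root nearest to the field. The counterexample comes from a recurrence which forces a series to contain an infinite decreasing sequence of exponents.

\section{Hahn series and spherical completeness}

\begin{definition}[Hahn]
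For a totally ordered abelian group $\Delta$, the field $k((t^\Delta))$ consists of the series $\sum c_\delta t^\delta$, with $c_\delta\in k$, whose support $\{\delta\in\Delta\mid c_\delta\neq0\}$ is well ordered. The least element of the support defines the valuation $\nu_t$, whose ring is $k[[t^{\Delta_{\geq0}}]]$.
\end{definition}

If $p>1$, then $(\sum c_\delta t^\delta)^p=\sum c_\delta^pt^{p\delta}$. Thus a $p^N$-th power has its support in $p^N\Delta$.

Let $\Lambda\ni0$ be the semigroup generated by finitely many positive elements of $\Delta$. By Dickson's lemma, $\Lambda$ is well ordered and each of its elements is a sum of generators in only finitely many ways. Hence all the series with exponents in $\Lambda$ form a subring $k[[t^\Lambda]]$ of $k[[t^{\Delta_{\geq0}}]]$.

Given a valued field $(M,\nu)$, we fix an extension of $\nu$ to an algebraic closure $\overline M$, and consider the balls
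$$B(a,\delta)=\{w\in\overline M\mid\nu(w-a)\geq\delta\}.$$
Any point of a ball can serve as its center.

\begin{definition}
The field $M$ is \emph{spherically complete} if every chain of balls with centers in $M$ and radii in $\nu(M^*)$ has a common point in $M$.
\end{definition}

We quote the following classical facts, which hold without hypothesis A.

\begin{theorem}[{\cite{Kr}, with \cite[Theorem 4]{Ka}}]\label{krull}
Hahn fields are spherically complete. Every valued field has a spherically complete extension with the same value group and residue field.\qed
\end{theorem}

We also use freely that the ideals $J$ of a noetherian local ring $S$ are closed for the topology of the maximal ideal, so that $J\widehat S\cap S=J$. A morphism of valued rings is called \emph{valued} if it preserves values. Such a morphism is injective.

\section{Rational valuations with finitely generated semigroup}

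In this section $\Gamma$ is generated by positive elements $\gamma_1,\ldots,\gamma_b$, and the rank is arbitrary. Choose $\xi_i\in R$ of value $\gamma_i$. By a monomial, or a Laurent monomial, we mean one in $\xi_1,\ldots,\xi_b$. The next lemma is the small part of Teissier's valuative Cohen theorem \cite[\S4]{Te1} that we need.

\begin{lemma}\label{monomials}
Every nonzero $f\in R$ is a finite $R$-linear combination of monomials of value at least $\nu(f)$. In particular $\m=(\xi_1,\ldots,\xi_b)$.
\end{lemma}

\begin{proof}
For each $\gamma\in\Gamma$ choose a monomial $e_\gamma$ of value $\gamma$. Only finitely many monomials have degree below a given bound, so every sum $\sum c_\gamma e_\gamma$ with $c_\gamma\in k$ converges in $R$. By induction on the well ordered set $\Gamma$ we choose the $c_\gamma$ so that
$$\nu\Big(f-\sum_{\beta\leq\gamma}c_\beta e_\beta\Big)>\gamma .$$
Suppose this is done below $\gamma$. For each $\gamma'<\gamma$ in $\Gamma$, the ideal of elements of value $>\gamma'$ is closed, so it contains $f-\sum_{\beta<\gamma}c_\beta e_\beta$. This element therefore has value $\geq\gamma$. Since $\nu$ is rational there is a unique suitable $c_\gamma$, and it is zero if $\gamma<\nu(f)$.

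For the same reason the value of $f-\sum_{\gamma\in\Gamma}c_\gamma e_\gamma$ exceeds every element of $\Gamma$, so this difference is zero. Thus $f$ lies in the closure of the ideal generated by the $e_\gamma$ with $\gamma\geq\nu(f)$, and that ideal is closed.
\end{proof}

\begin{proposition}\label{fg}
There is a valued $k$-algebra morphism $R\to k[[t^\Lambda]]$ for some finitely generated semigroup $\Lambda\subset\Phi_{\geq0}$.
\end{proposition}

\begin{proof}
The group $\Phi$ is generated by the $\gamma_i$, hence free. So there is a homomorphism $\varphi\mapsto x^\varphi$ from $\Phi$ to the group of Laurent monomials with $\nu(x^\varphi)=\varphi$. Write
$$\xi_i=x^{\gamma_i}(\rho_i+\eta_i),\qquad\rho_i\in k^*,\quad\nu(\eta_i)>0 .$$
Choose a monomial $D$ such that all the $D\eta_i$ are in $R$. Applying Lemma \ref{monomials} to them and dividing by $D$, we see that the $\eta_i$ are $R$-linear combinations of finitely many Laurent monomials $\mu_j$ of positive value. Let $\lambda_1,\ldots,\lambda_s$ be the list of the $\gamma_i$ and the $\nu(\mu_j)$, and let $\Lambda$ be the semigroup they generate.

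Let $S$ be the localization of $R[\eta_1,\ldots,\eta_b,x^{\lambda_1},\ldots,x^{\lambda_s}]$ at the ideal of elements of positive value. It is a noetherian local ring with residue field $k$, whose maximal ideal is generated by the $\xi_i$, the $\eta_i$ and the $x^{\lambda_l}$. The $\rho_i+\eta_i$ are units of $S$, so every Laurent monomial $\mu$ is $x^{\nu(\mu)}$ times a unit of $S$. Hence the ideal $(x^{\lambda_1},\ldots,x^{\lambda_s})$ contains the $\xi_i$ and the $\mu_j$, and therefore the $\eta_i$. It is the maximal ideal. Consequently
$$\theta\colon k[[t^\Lambda]]\longrightarrow\widehat S,\qquad\sum c_\lambda t^\lambda\longmapsto\sum c_\lambda x^\lambda$$
is a well defined surjective morphism of $k$-algebras.

Suppose that $g\neq0$ has leading term $ct^\lambda$ and that $f=\theta(g)$ belongs to $S$. Let $J\subset S$ be the ideal generated by the $x^{\lambda'}$ with $\lambda'\in\Lambda$ and $\lambda'>\lambda$. Then $f-cx^\lambda\in J\widehat S\cap S=J$, so that $\nu(f)=\lambda=\nu_t(g)$. In particular $f\neq0$. Thus $\theta$ is an isomorphism, and $\theta^{-1}$ is valued on $S\supset R$.
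\end{proof}

\section{Roots of polynomials in spherically complete fields}

Let $M$ be a valued field. The Hasse derivatives $g_i$ of $g\in M[X]$ are defined by $g(X+Y)=\sum g_i(X)Y^i$. They satisfy $(g_j)_i=\binom{i+j}{j}g_{i+j}$. We begin with the basic property of the Newton polygon.

\begin{lemma}\label{newton}
Let $0\neq g\in M[X]$, $a\in M$ and $\delta\in\nu(\overline M^*)$. If $\nu(r-a)\leq\delta$ for all roots $r$ of $g$, then
\begin{equation}\label{ineq}
\nu(g_i(a))+i\delta\geq\nu(g(a))\quad\text{for all }i\geq1 .
\end{equation}
Moreover, $g$ has no root in $B(a,\delta)$ if and only if all the inequalities \eqref{ineq} hold strictly. In that case $\nu(g(w))=\nu(g(a))$ for all $w\in B(a,\delta)$.
\end{lemma}

\begin{proof}
To obtain the weak or the strict inequalities, expand the product $g(a+Y)=g(a)\prod_r\big(1-Y/(r-a)\big)$. Conversely, if the strict inequalities hold and $w\in B(a,\delta)$, then $g(a)$ is the only term of least value in $g(w)=\sum g_i(a)(w-a)^i$.
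\end{proof}

Call a subset $C\subset\overline M$ \emph{convex} if it contains $B(r,\nu(r-w))$ whenever it contains two distinct points $r$ and $w$. Intersections of balls are convex. The use of derivatives in the next proof goes back to the occurrence of additive polynomials in \cite{Ka}, and is close to Ax's lemmas on the zeros of derivatives in a ball \cite{Ax}.

\begin{lemma}[The nearest root]\label{root}
Let $M\supset k$ be a spherically complete field with residue field $k$ and $p$-divisible value group, and let $C\subset\overline M$ be a convex set which meets $M$. Suppose that $0\neq f\in M[X]$ has a root in $C$, and that no nonzero $f_j$ with $j\geq1$ has one. Then $f$ has a root in $C\cap M$.
\end{lemma}

\begin{proof}
For every $r\in\overline M$, the function $w\mapsto\nu(r-w)$ has a maximum on $M$. Otherwise each of its values would be of the form $\nu(w'-w)$ with $w'\in M$ closer to $r$. The chain of balls $B(w,\nu(r-w))$ would then have a common point in $M$, and this point would give a maximum.

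We can therefore choose a root $r\in C$ of $f$ and a point $w\in M$ so that $\delta=\nu(r-w)$ is as large as possible. Assume that $\delta\neq\infty$. If $w_0\in C\cap M$ then $\delta\geq\nu(r-w_0)$, so $B(w,\delta)=B(r,\delta)\subset C$. By maximality, no root $r'$ of $f$ satisfies $\nu(r'-w)>\delta$. Lemma \ref{newton} gives
$$\nu(f_i(w))+i\delta\geq\nu(f(w))\quad\text{for all }i\geq1,$$
with equality for some $i=q$. If $0<j<q$ and $\binom qj\neq0$ in $k$, then $f_j\neq0$ and
$$\nu\big((f_j)_{q-j}(w)\big)+(q-j)\delta=\nu(f(w))-j\delta\leq\nu(f_j(w)).$$
By Lemma \ref{newton}, $f_j$ then has a root in $B(w,\delta)\subset C$, which is excluded. So all these binomial coefficients vanish, and $q$ is a power of $p$.

Now $q\delta=\nu(f(w))-\nu(f_q(w))$ lies in the $p$-divisible group $\nu(M^*)$, hence so does $\delta$. Since $k$ is algebraically closed, it is also the residue field of $\overline M$. There is therefore $c\in M$ with $\nu(r-w-c)>\delta$, a contradiction. Thus $r=w\in M$.
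\end{proof}

\section{The embedding theorem}

\begin{proposition}[Kaplansky]\label{fields}
Let $K\supset k$ be a valued field with residue field $k$ and value group $\Phi$, and put $\Delta=\Phi[1/p]$. There is a valued $k$-algebra morphism from $K$ to $H=k((t^\Delta))$.
\end{proposition}

\begin{proof}
Passing to the perfect closure and then applying Theorem \ref{krull}, we may assume that $K$ is spherically complete with value group $\Delta$.

Let $u\in K$ satisfy $\nu(u-1)>0$, and let $n\geq1$. The product of the $1-r$ over the roots $r$ of $X^n-u$ is $1-u$, so one root lies in the convex set $\{w\mid\nu(w-1)>0\}$. The derivatives of $X^n-u$ are monomials, so by Lemma \ref{root} there is a root in $K$. Since $k^*$ is divisible too, the kernel of $\nu\colon K^*\to\Delta$ is divisible. Hence this homomorphism has a section $\delta\mapsto x^\delta$, and $x^\delta\mapsto t^\delta$ defines a valued $k$-embedding of $k(x^\delta\mid\delta\in\Delta)$ in $H$. By Zorn's lemma, extend it to a valued embedding of a subfield $E\subset K$ which cannot be extended further. We identify $E$ with its image.

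Suppose that $z\in K\setminus E$, and set $\delta_a=\nu(z-a)$ for $a\in E$. Because $\nu(a-a')\geq\min(\delta_a,\delta_{a'})$, the balls $B(a,\delta_a)$ form a chain, both in $\overline K$ and in $\overline H$. Denote the intersections of these chains by $C_K$ and $C_H$. Then $z\in C_K$, and $C_H$ meets $H$ by Theorem \ref{krull}. On the other hand $C_K$ does not meet $E$. Indeed $E$ and $K$ have the same value group and residue field, so for each $a\in E$ there is $a'\in E$ with $\delta_{a'}>\delta_a$, and then $a\notin B(a',\delta_{a'})$.

A nonzero $g\in E[X]$ has no root in the intersection of a chain of balls exactly when it has no root in one of the balls. By Lemma \ref{newton}, this can be tested on the values of the elements $g_i(a)$ of $E$. Hence $g$ has no root in $C_K$ if and only if it has no root in $C_H$. Call such a polynomial \emph{stable}. The same lemma gives
\begin{equation}\label{same}
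\nu(g(w))=\nu_t(g(w'))\quad\text{for $g$ stable, $w\in C_K$ and $w'\in C_H$.}
\end{equation}

If all nonzero polynomials are stable, take $w=z$ and any $w'\in C_H\cap H$. Both are transcendental over $E$. Otherwise let $f$ be a monic unstable polynomial of least degree. Its nonzero derivatives are stable, so by Lemma \ref{root} it has roots $w\in C_K\cap K$ and $w'\in C_H\cap H$. All nonzero polynomials of smaller degree are stable, so $f$ is the minimal polynomial of both. In either case $w\mapsto w'$ extends the embedding to $E(w)\neq E$, and the extension is valued by \eqref{same}. This contradiction shows that $E=K$.
\end{proof}

We return to $(R,\nu)$ as in the introduction. Let ${\rm gr}_\nu R$ be the graded algebra associated with the filtration of $R$ by values. Let $(\gamma_i)_{i\in I}$ be the minimal system of generators of $\Gamma$, and let $\xi_i\in R$ be any elements of values $\gamma_i$, with initial forms $\overline\xi_i$.

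\begin{theorem}[Embedded Kaplansky embedding]\label{main}
Let $\nu$ be a rational valuation of $R$, of any rank. Put $\Delta=\Phi$ if $\Gamma$ is finitely generated, and $\Delta=\Phi[1/p]$ otherwise. In particular $\Delta=\Phi$ in characteristic zero. There is an embedding of $k$-algebras $\iota\colon R\to k[[t^{\Delta_{\geq0}}]]$ such that $\nu=\nu_t\circ\iota$. It sends $\xi_i$ to a series
$$\xi_i(t)=\rho_it^{\gamma_i}+\sum_{\delta>\gamma_i}c^{(i)}_\delta t^\delta,\qquad\rho_i\in k^*,\quad c^{(i)}_\delta\in k,$$
and $\overline\xi_i\mapsto\rho_it^{\gamma_i}$ defines an isomorphism of graded algebras ${\rm gr}_\nu R\simeq k[t^\Gamma]$.
\end{theorem}

\begin{proof}
The embedding is given by Proposition \ref{fg} in the first case, and by Proposition \ref{fields}, applied to the fraction field of $R$, in the second. Being valued, it sends $\xi_i$ to a series of order $\gamma_i$ and induces an injective graded morphism ${\rm gr}_\nu R\to k[t^\Gamma]$. This morphism sends a monomial in the $\overline\xi_i$ of degree $\gamma$ to a nonzero multiple of $t^\gamma$, so it is surjective.
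\end{proof}

If $\pi\colon\widehat{k[(u_i)_{i\in I}]}\to R$, $u_i\mapsto\xi_i$, is a presentation as in \cite[Theorem 7.1]{Te2}, then $\iota\circ\pi$ is the parametrization $u_i\mapsto\xi_i(t)$ considered there, and its image is $\iota(R)\simeq R$.

\section{Failure of the embedding with exponents in the value group}

From now on $k$ has characteristic $p>0$. Let $G$ be a countable dense subgroup of $\R$ containing $1$. The main case is $G=\Z+\Z\sqrt2$. Let $A=k[T^G]$ be the group algebra, valued by the least exponent, and let $P=A[z_0,z_1]$ be a polynomial ring in two variables. Given sequences $(a_n)$ and $(b_n)$ in $G$, we define $z_2,z_3,\ldots\in P$ by
\begin{equation}\label{rec}
z_n=T^{a_n}+T^{b_n}+z_{n+1}^p+Tz_{n+2}\qquad(n\geq0).
\end{equation}
Since $T=T^1$ is invertible in $A$, each pair $(z_n,z_{n+1})$ is a system of polynomial coordinates of $P$ over $A$. We shall arrange that $\alpha_n=p^na_n$ and $\beta_n=p^nb_n$ satisfy
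\begin{equation}\label{order}
0<\alpha_0<\alpha_1<\cdots<\tfrac12<\cdots<\beta_1<\beta_0<1 .
\end{equation}
The increasing exponents $\alpha_n$ supply the leading terms, and the decreasing exponents $\beta_n$ obstruct the embedding. The last term of \eqref{rec} keeps all the $z_n$ in a finitely generated $A$-algebra.

Towers of $p$-th roots resembling \eqref{rec} without its last term were used by Kuhlmann \cite{Ku1}, and three-term recurrences occur in the defect example of Cutkosky and Piltant \cite{C-P}. Our inductive choice of exponents is in the spirit of MacLane and Schilling \cite{M-S}. For the classical counterexamples in the absence of hypothesis A, see \cite[\S5]{Ka}.

\subsection{The valuation}

First choose all the $b_n$ in the dense set $1+pG$, subject to \eqref{order}. Fix a basis $h_0,h_1,\ldots$ of $P$ over $k$. We choose the $a_n$ two at a time.

Let $N$ be even, and suppose that the $a_n$ with $n<N$ are chosen, so that $z_N$ and $z_{N+1}$ are defined. The expansions of $h_0,\ldots,h_N$ in the $k$-basis $(T^\gamma z_N^iz_{N+1}^j)$ of $P$ involve a finite set $F_N$ of triples $(\gamma,i,j)$. Choose $(a_N,a_{N+1})\in G^2$ such that
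$$\alpha_{N-1}<p^Na_N<p^{N+1}a_{N+1}<\tfrac12\qquad(\text{with }\alpha_{-1}=0),$$
and such that the numbers $\gamma+ia_N+ja_{N+1}$, for $(\gamma,i,j)\in F_N$, are pairwise distinct. These conditions define a nonempty open triangle with finitely many lines removed, so they can be met in the dense set $G^2$.

\begin{lemma}\label{valuation}
The valuation of $A$ extends to a valuation $\nu$ of the fraction field $K_G$ of $P$, with value group $G$ and residue field $k$, such that $\nu(z_n)=a_n$ for all $n$.
\end{lemma}

\begin{proof}
Let $\phi_\ell\colon P\to A$ be the morphism of $A$-algebras sending $z_\ell$ and $z_{\ell+1}$ to $0$. By \eqref{order}, each of $b_n$, $pa_{n+1}$ and $1+a_{n+2}$ exceeds $a_n$. Descending induction in \eqref{rec} then shows that $\phi_\ell(z_n)$ has leading term $T^{a_n}$ for all $n<\ell$.

A nonzero $f\in P$ is a linear combination of $h_0,\ldots,h_N$ for some even $N$. For $\ell\geq N+2$, the image under $\phi_\ell$ of a term $cT^\gamma z_N^iz_{N+1}^j$ of $f$ has leading term $cT^{\gamma+ia_N+ja_{N+1}}$. These exponents are distinct. Hence $\phi_\ell(f)$ is nonzero, and its leading term is independent of $\ell\geq N+2$. Write this term as $c_fT^{\nu(f)}$. Since the $\phi_\ell$ are ring morphisms, $\nu$ is a valuation, with value group $G$. Since $\nu(f-c_fT^{\nu(f)})>\nu(f)$ for every nonzero $f$, its residue field is $k$.
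\end{proof}

\subsection{The obstruction}

Let $\Delta$ be a subgroup of $\R$ containing $G$. Call a valued ring morphism $\iota\colon K_G\to k((t^\Delta))$ \emph{uniform} if there is $\epsilon>0$ such that, for all $\gamma\in G$,
$$\iota(T^\gamma)=c_\gamma t^\gamma(1+\eta_\gamma)\quad\text{with }c_\gamma\in k^*\text{ and }\nu_t(\eta_\gamma)\geq\epsilon .$$
It suffices to check this on generators of $G$. So every valued morphism is uniform when $G$ is finitely generated.

\begin{lemma}\label{obstruction}
If there is a uniform valued morphism $\iota\colon K_G\to k((t^\Delta))$, then all but finitely many $\beta_n$ lie in $\bigcap_Np^N\Delta$. In particular $1\in p\Delta$.
\end{lemma}

\begin{proof}
Fix $m$ with $p^m\epsilon\geq1$. Raising \eqref{rec} to the power $p^n$ and summing over $m\leq n<N$ gives
\begin{equation}\label{telescope}
z_m^{p^m}=\sum_{m\leq n<N}\big(T^{\alpha_n}+T^{\beta_n}+(Tz_{n+2})^{p^n}\big)+z_N^{p^N}.
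\end{equation}
We apply $\iota$ and compute modulo series of order $\geq1$. The terms $(Tz_{n+2})^{p^n}$ disappear. For $n\geq m$ we have
$$\iota(T^{\beta_n})=\iota(T^{b_n})^{p^n}=c_{\beta_n}t^{\beta_n}\big(1+\eta_{b_n}^{p^n}\big)\equiv c_{\beta_n}t^{\beta_n},$$
and likewise for $\alpha_n$. Thus, for every $N>m$,
$$\iota(z_m)^{p^m}\equiv\sum_{m\leq n<N}\big(c_{\alpha_n}t^{\alpha_n}+c_{\beta_n}t^{\beta_n}\big)+\iota(z_N)^{p^N}.$$

Suppose that $n\geq m$ and that $\beta_n\notin p^N\Delta$ for some $N$, which we may take larger than $n$. The support of $\iota(z_N)^{p^N}$ is contained in $p^N\Delta$. So by \eqref{order} the coefficient of $t^{\beta_n}$ in $\iota(z_m)^{p^m}$ is $c_{\beta_n}\neq0$. The support of this fixed series is well ordered and the $\beta_n$ decrease strictly, so there are only finitely many such $n$.

For large $n$ we therefore have $\beta_n\in p^{n+1}\Delta$, that is, $b_n\in p\Delta$. As $b_n\in1+pG$, this gives $1\in p\Delta$.
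\end{proof}

\begin{theorem}\label{counter}
Let $k$ be algebraically closed of characteristic $p>0$, and let $\Phi\neq p\Phi$ be a dense subgroup of $\R$ of finite rational rank. There exist a complete noetherian local domain $R$ with field of representatives $k$, and a rational valuation $\nu$ of $R$ with value group $\Phi$, such that no ring morphism $R\to k[[t^{\Phi_{\geq0}}]]$ is valued. For $\Phi=\Z+\Z\sqrt2$, one can take for $R$ a quotient of $k[[X_1,\ldots,X_4]]$.
\end{theorem}

\begin{proof}
Put $H=k((t^\Phi))$. It suffices to find a finitely generated valued extension $L=k(s_1,\ldots,s_d)$ of $k$, with value group $\Phi$ and residue field $k$, which has no valued morphism to $H$. Indeed, replacing $s_i$ by $1/s_i$ or by $s_i-c$ with $c\in k$, we may assume that all $\nu(s_i)$ are positive. As the rank is one, $X_i\mapsto s_i$ then defines a morphism from $k[[X_1,\ldots,X_d]]$ to the completion $\widehat L$ of the valued field $L$. Its image $R$ is a complete noetherian local domain dominated by the valuation ring of $\widehat L$. The fraction field of $R$ lies between $L$ and $\widehat L$, so it has value group $\Phi$ and residue field $k$. A valued morphism $R\to H$ would extend to this fraction field and restrict to $L$.

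\emph{The case $\Phi=\Z+\Z\sqrt2$.} Take $G=\Phi$ and $L=K_G=k(T,T^{\sqrt2},z_0,z_1)$. Since $1\notin p\Phi$, Lemmas \ref{valuation} and \ref{obstruction} finish the proof.

\emph{The general case.} Rescale $\Phi$ so that $1\in\Phi\setminus p\Phi$. We first find a finitely generated field $L_0$, with residue field $k$ and value group contained in $\Phi$, which has no valued morphism to $H$. If $\Phi$ contains an irrational number $\tau$, we take $G=\Z+\Z\tau$ and $L_0=K_G$, as before.

Otherwise $\Phi$ consists of rational numbers with denominators prime to $p$. Take $G=\Phi$ and $L_0=k(T,z_0,z_1)$, over which $K_G$ is algebraic. The extensions of a valuation to an algebraic closure are conjugate, so a valued morphism $\iota\colon L_0\to H$ would extend to a valued morphism $K_G\to\overline H$. Write $\iota(T)=ct(1+\eta)$ with $c\in k^*$ and $\nu_t(\eta)>0$. For $\gamma\in G$, the binomial series $(1+\eta)^\gamma$ is defined in $H$. Raising to the power of the denominator of $\gamma$ shows that $\iota(T^\gamma)=c_\gamma t^\gamma(1+\eta)^\gamma$ with $c_\gamma\in k^*$. So $\iota$ maps $K_G$ into $H$ and is uniform, contradicting Lemma \ref{obstruction}.

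It remains to enlarge the value group $\Phi_0$ of $L_0$ to $\Phi$. If $\Phi/\Phi_0$ is finite, we adjoin successive radicals of prime degree, each enlarging the value group inside $\Phi$ by that index. By the fundamental inequality the residue field does not change. If $\Phi/\Phi_0$ is infinite, we use \cite[Theorem 1.6, Part A]{Ku2}: when $\Phi/\Phi_0$ is countably infinite and $n$ exceeds its rational rank, the valuation extends to the rational function field $L_0(Y_1,\ldots,Y_n)$ with value group $\Phi$ and the same residue field. In both cases we obtain the required field $L$.
\end{proof}

\subsection{Remarks}

\noindent 1) Theorem \ref{counter} contradicts \cite[Theorem 7.1]{Te2}. The proof given there compares parametrizations of two successive quotients of $R$. Its formula $(PC)$ says that they agree to an order tending to infinity, the reason offered being that each $\xi_i$ has the same image in a common quotient of the two rings. One would also need the two parametrizations to induce the same map on that common quotient, and this is not established.

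The morphisms $\phi_\ell$ show that valuations can converge while parametrizations do not. For each $f\in P$, the order of $\phi_\ell(f)$ is eventually $\nu(f)$. Yet the identity \eqref{telescope} with $m=0$ shows that $\phi_{\ell+1}(z_0)-\phi_\ell(z_0)$ has order $\alpha_\ell<\frac12$ for every $\ell$.

\smallskip
\noindent 2) The group $\Phi[1/p]$ in Theorem \ref{main} cannot in general be reduced. Suppose that the ring constructed for $\Phi=\Z+\Z\sqrt2$ has a valued morphism to $k[[t^{\Delta_{\geq0}}]]$, where $\Phi\subset\Delta\subset\R$. By Lemma \ref{obstruction}, the group $\Phi\cap\bigcap_Np^N\Delta$ contains an infinite bounded set. It is therefore not cyclic, and has finite index in $\Phi$. Let $e$ be the part of this index prime to $p$. For $\varphi\in\Phi$ and $N\geq0$, both $e\varphi/p^N$ and $\varphi$ lie in $\Delta$, hence so does $\varphi/p^N$. Thus $\Delta\supset\Phi[1/p]$.

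\smallskip
\noindent 3) The closing remarks of \cite{Te2} ask about higher rank, and about the role of the condition $\Phi=p\Phi$ for noetherian rings. Theorem \ref{main} shows that the rank is irrelevant once that condition holds. Theorem \ref{counter} shows that assuming $R$ complete and noetherian does not replace it.

\end{document}
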